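\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmA}{Theorem}\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{hypA}{Hypothesis}\renewcommand{\thehypA}{\Alph{hypA}}
\newtheorem*{conj*}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\numberwithin{equation}{section}
\def\Q{\mathbf Q}\def\Z{\mathbf Z}\def\R{\mathbf R}\def\C{\mathbf C}
\def\T{\mathbf T}\def\q{\mathbf q}\def\cO{\mathcal O}\def\cL{\mathcal L}
\def\cW{\mathcal W}\def\fm{\mathfrak m}\def\fa{\mathfrak a}\def\fp{\mathfrak p}
\def\Zb{\bar\Z_p}\def\vt{\vartheta}\def\e{\varepsilon}\def\N{\mathrm N}
\def\eo{e_{\mathrm{ord}}}\def\ol{\overline}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\Hom}{Hom}

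\title{Petersson norms of higher weight modular forms on Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In this article, we compute the ratio of the Petersson norms of a newform of even weight $k\ge4$ and square-free level and of its integrally normalized transfer to a Shimura curve. For non-Eisenstein primes $p>k+1$, and under a mild local condition, this ratio is a product of Tamagawa factors up to a $p$-adic unit, as predicted by Prasanna. As an application, we prove at these primes the integral period relations over $\Q$ conjectured by Ichino and Prasanna. We also show that these relations can fail at an Eisenstein prime.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This article has two aims: (i) to determine the $p$-adic valuation of the ratio of Petersson norms of higher weight forms related by the Jacquet-Langlands correspondence over $\Q$, and (ii) to deduce an integral factorization of these norms.

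Let $f$ be a normalized newform of even weight $k\ge4$ on $\Gamma_0(N)$, where $N>4$ is square-free. Fix a prime $p\nmid N$ and an isomorphism $\C\simeq\bar\Q_p$. We write $a\sim b$ if $a/b$ is a $p$-adic unit. For $D\mid N$, let $B_D$ be the quaternion algebra over $\Q$ of discriminant $D$ and let $\Sigma_D$ be its set of ramified places. We call $D$ \emph{definite} or \emph{indefinite} according to the type of $B_D$. Let $f_D$ be the transfer of $f$ to an Eichler order of level $N/D$ in $B_D$, normalized to be $p$-integral and non-zero modulo the maximal ideal (\S\ref{SS:forms}). We take $f_1=f$. Put
\[Q_D:=\pair{f_D}{f_D}.\]

Let $\rho_f$ be the $p$-adic Galois representation of $f$, and let $\bar\rho$ be its reduction. If $\bar\rho$ is irreducible and $q\mid N$, the \emph{Tamagawa factor} $c_q(f)$ is a generator of the smallest ideal modulo which $\rho_f$ is unramified at $q$.

For indefinite $D$, the ratio $Q_1/Q_D$ is algebraic by Harris and Kudla \cite{HK}. Its arithmetic is the subject of the following conjecture, which grew out of \cite{Pr}. It is the case $F=\Q$ of \cite[Conjectures A and B]{IP}, stated one prime at a time.
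\begin{conj*}[Ichino-Prasanna]
Suppose that $p>k$. There exist $c_\infty\in\C^\times$ and $p$-integral numbers $c_q$ for $q\mid N$ such that
\[Q_D\sim Q_1\cdot\prod_{v\in\Sigma_D}c_v^{-1}\quad\text{for all }D\mid N.\]
If $\bar\rho$ is irreducible, then $c_q\sim c_q(f)$.
\end{conj*}
Except in the last section, we assume that
\begin{align}
&p>k+1,\tag{wt}\label{wt}\\
&\bar\rho\text{ is absolutely irreducible}.\tag{irr}\label{irr}
\end{align}
We also need a local hypothesis on $D$.
\begin{hypA}\label{H:A}
For each prime $q\mid D$, the restriction of $\bar\rho$ to a decomposition group $G_q$ is not scalar.
\end{hypA}
This holds at $q$ if $q\not\equiv1\pmod p$, or if $\bar\rho$ is ramified at $q$. Our first result concerns Shimura curves.
\begin{thmA}\label{T:A}
Assume \eqref{wt} and \eqref{irr}. If $D$ is indefinite and satisfies Hypothesis \ref{H:A}, then
\[\frac{\pair ff}{\pair{f_D}{f_D}}\sim\prod_{q\mid D}c_q(f).\]
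\end{thmA}
For elliptic curves, this formula follows from the work of Ribet and Takahashi \cite{RT} and the isogeny theorem of Faltings (see \cite[\S2.2.1]{Pr}). In higher weight the analogue of the isogeny theorem is a case of the Tate conjecture, and is not available. Prasanna \cite{Pr} proved that, outside an explicit finite set of primes, the ratio is integral and is divisible by the level-lowering primes. The converse divisibility and the exact formula are singled out as an open problem in the introduction of \cite{IP}. Theorem \ref{T:A} gives both.

Our second result includes the definite algebras. Let $\eta_f$ be the congruence number of $f$ in $S_k(\Gamma_0(N))$ and put $c_\infty(f):=\pair ff/\eta_f$.
\begin{thmA}\label{T:B}
Assume \eqref{wt} and \eqref{irr}. For every $D\mid N$ satisfying Hypothesis \ref{H:A}, we have
\[Q_D\sim Q_1\cdot\prod_{v\in\Sigma_D}c_v(f)^{-1}.\]
In particular, the conjecture holds at $p$ if $N$ satisfies Hypothesis \ref{H:A}, for example if no prime factor of $N$ is $1$ modulo $p$.
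\end{thmA}
The definite case amounts to a formula for congruence numbers. Kim and Ota \cite{KO} proved that formula by $R=\T$ theorems, for more general levels. They assume that $\bar\rho$ is absolutely irreducible over $\Q(\sqrt{p^*})$ and is ramified at the primes $q\mid D$ with $q\equiv\pm1\pmod p$. Their discussion of Shimura curves in \cite[\S7]{KO} is conditional on further assumptions. Our proof uses neither modularity lifting nor Iwasawa theory.

Conjecture A of \cite{IP}, as formulated in the arXiv version, allows weight two and does not exclude Eisenstein primes. In that generality it is false.
\begin{thmA}\label{T:C}
There is a newform of weight two and level $66$ for which $Q_{66}=10$ and $Q_2\in\{2,4\}$. Hence no $5$-integral numbers $c_q$ as in the conjecture exist for this form.
\end{thmA}
We do not treat totally real fields, the prime $p=k+1$, or primes $q\mid D$ at which $\bar\rho$ is scalar. At such $q$ multiplicity one can fail (\emph{cf.} \cite{Man}), and our argument depends on it.

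The proof of Theorem \ref{T:A} transports the isogeny theorem from weight two to weight $k$ through a congruence between values at a CM point. It has the following steps.
\begin{enumerate}
\item The ideal of Hecke operators that kill the forms old at some $q\mid D$ is principal. It has a generator $x_D$ built from monodromy operators, and $x_D(f)\sim\prod_{q\mid D}c_q(f)$.
\item A Rankin-Selberg integral against a CM theta series defines an element $G$ of this ideal. Its value at an eigenform is the ratio of Petersson norms times the square of a CM value on the Shimura curve. We can arrange that the CM value is a unit.
\item Both constructions also work in weight two and level $Np$, and the results are congruent to those in weight $k$. In weight two, the isogeny theorem shows that $G/x_D$ is a unit. Hence it is a unit in weight $k$.
\end{enumerate}
Step (1) builds on the arguments of Ribet \cite{Ri1,Ri2} and Helm \cite{He}. Evaluating the Shimizu lift at CM points, as in step (2), is the method of \cite{Pr}, and we use $p$-depletion as in \cite{BDP}. The main new ingredient is step (3). It applies to the Hecke operator $G/x_D$ rather than to an individual eigenform, which is why a congruence modulo the maximal ideal determines exact exponents.

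After the notation of \S\ref{S:not}, we carry out step (1) in \S\ref{S:hecke}. The input from weight two is Prop.~\ref{P:two} in \S\ref{S:padic}. We construct the Rankin-Selberg functional in \S\ref{S:CM} and evaluate it in \S\ref{S:formula}. Theorems \ref{T:A} and \ref{T:B} are proved in \S\ref{S:proof}, and Theorem \ref{T:C} in \S\ref{S:eis}.

\section{Notation and definitions}\label{S:not}
\subsection{}
Let $v$ and $|\cdot|$ be the valuation and the absolute value of $\C\simeq\bar\Q_p$, and let $\Zb$ be the valuation ring. Let $\cO\ni\zeta_p$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$. We enlarge $\cO$ whenever necessary. A submodule is \emph{saturated} if the quotient is $\cO$-torsion-free. Let $\omega$ be the Teichm\"uller character and put
\[j=(k-2)/2,\qquad\e=\omega^{2j},\qquad\q=e^{2\pi i\tau}.\]
By \eqref{wt} we have $k<p-1$, so $\e\ne1$ and $p\ge7$.

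\subsection{Quaternionic forms}\label{SS:forms}
Let $D$ be indefinite and put $M=N/D$. At the primes dividing $Mp$, we identify $B_D$ with the matrix algebra so that our Eichler orders are the standard ones. Let $X_D$ be the curve of level $\Gamma_0(M)$, and let $X_D^1$ be the curve of level $\Gamma_0(M)\cap\Gamma_1(p)$. We also use level $\Gamma_0(Mp^2)$.

A form $F$ of even weight $w$ is viewed as the section $F(z)(2\pi i\,dz)^{w/2}$. The smooth model of the stack $X_D$ over $\Z_p$ then gives an integral structure. We take $f_D$ to be rational over the totally real Hecke field of $f$ and primitive for this structure. The slash operator is normalized to be unitary. Petersson products are taken for $d\mu=y^{-2}dx\,dy$ and are not divided by the volume. The Hecke operators $T_n$ are the standard ones for all $n$, with $T_q=U_q$ for $q$ dividing the level or $D$.

Let $F\mapsto F^c$ be the antilinear involution induced by a unit of norm $-1$. For $D=1$ it conjugates Fourier coefficients. Let $W$ be the full Atkin-Lehner operator, and put
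\[F^*=(F|W)^c,\qquad[F,F']=\pair F{F'^*}.\]
The pairing $[\ ,\ ]$ is bilinear, all $T_n$ are self-adjoint for it, and $[f_D,f_D]=\pm Q_D$.

If $D$ is definite, $f_D$ is a primitive eigenvector among the forms with values in $\Sym^{k-2}\cO^2$. In this case $Q_D=\sum_xw_x^{-1}(f_D(x),f_D(x))$, where $x$ runs over the class set and $2w_x$ is the order of the unit group at $x$.

\subsection{Two Hecke algebras}
We treat two spaces of cusp forms in parallel:
\begin{itemize}
\item[(I)] weight $w=k$ and level $\Gamma_0(N)$; here we put $r=0$;
\item[(II)] weight $w=2$, level $\Gamma_0(N)\cap\Gamma_1(p)$ and character $\e$; here we put $r=j$.
\end{itemize}
In both cases $w+2r=k$.
\begin{lm}[Serre]\label{L:Serre}
Every $\q$-expansion of type \textup{(I)} over $\cO$ is congruent modulo $\varpi$ to one of type \textup{(II)}.
\end{lm}
\begin{proof}
We recall the argument from \cite[\S\S5, 8]{Gr}. The curve $X_1^1$ has a semistable model over $\cO$ whose special fibre consists of two Igusa curves. A form of weight $k$ modulo $\varpi$ defines a holomorphic differential of character $\e$, with the same $\q$-expansion, on the component containing $\infty$. This is proved there at level $\Gamma_1(N)$. The differential descends to level $\Gamma_0(N)$ because the covering is tame. Extend it by zero to a section of the dualizing sheaf, lift this section, and project to the $\e$-part.
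\end{proof}
Let $\T$ and $\T'$ be the $\cO$-algebras generated by all $T_n$ in cases (I) and (II), localized at the maximal ideals defined by $f\bmod\varpi$. Let $S$ and $S'$ be the corresponding modules of forms with coefficients in $\cO$. The pairing $(t,F)\mapsto a_1(tF)$ gives
\[\T=\Hom(S,\cO),\qquad\T'=\Hom(S',\cO).\]
The inclusion $S/\varpi\subset S'/\varpi$ of Lemma \ref{L:Serre} is dual to a surjection
\begin{equation}\label{E:red}
\mathrm{red}:\T'\to\T/\varpi,\qquad T_n\mapsto T_n.
\end{equation}
If $F$ is an eigenform, we write $t(F)$ for the eigenvalue of $t$ on $F$.

\section{Hecke algebras and monodromy}\label{S:hecke}
Everything in this section holds in both cases (I) and (II). We use the notation of case (I), and later add a prime for case (II). Let $\fm$ be the maximal ideal of $\T$. Let $\T_D$ be the quotient of $\T$ acting faithfully on the $D$-new forms. Let $I_D\subset\T$ be the annihilator of all forms that are old at some $q\mid D$. It is a saturated ideal, and $I_D[1/p]$ is the direct factor $\T_D[1/p]$ of $\T[1/p]$.

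\subsection{The modules $H_D$}
For indefinite $D$, let $H_D$ be the localization at $\fm$ of $H^1(X_D,\Sym^{k-2}\cO^2)$ in case (I), and of $H^1(X_D^1,\cO)$ in case (II). For definite $D$, let $H_D$ be the localization of the corresponding module of quaternionic forms.

By \eqref{wt} and \eqref{irr}, $H_D$ is $\cO$-free and carries a perfect $\T_D$-bilinear pairing $(\ ,\ )_D$, namely the usual pairing twisted by $W$. It is a faithful $\T_D$-module. Its $\cO$-rank is twice that of $\T_D$ if $D$ is indefinite, and equal to that of $\T_D$ if $D$ is definite.

The module $H_1$ is free of rank two over $\T$. This is the multiplicity one theorem for irreducible $\bar\rho$ and weight less than $p$. It is \cite[Thm.~2.1]{FJ} in case (I) and \cite[Thm.~9.2]{Ed} in case (II). These results are stated for $\Gamma_1(N)$. They descend to $\Gamma_0(N)$ because the kernel of pull-back on cohomology modulo $\varpi$ is Eisenstein.

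Let $\rho:G_\Q\to\mathrm{GL}_2(\T)$ be the representation on $H_1$, normalized so that a geometric Frobenius at a good prime $\ell$ has trace $T_\ell$. By \cite{Ca94}, a representation over a local ring with absolutely irreducible reduction is determined by its trace. So if $D$ is indefinite and $H_D$ is free, then $H_D\simeq\rho\otimes\T_D$.

For $q\mid N$, put $n_q=\rho(\sigma_q)-1$, where $\sigma_q$ is an element of inertia lifting a generator of its quotient $\Z_p(1)$.
\begin{lm}\label{L:xq}
If $\bar\rho|_{G_q}$ is not scalar, then $n_q=\sm0{x_q}00$ in a suitable basis of $\T^2$. In $\T[1/p]$, the element $x_q$ is zero on the $q$-old factor and invertible on the $q$-new factor.
\end{lm}
\begin{proof}
The lifts of Frobenius generate $G_q$ topologically, so some lift $\phi$ has non-scalar image under $\bar\rho$. We use local-global compatibility \cite{Ca86}. On the $q$-old factor, $n_q=0$ and $U_q$ is a root of the characteristic polynomial of $\rho(\phi)$. On the $q$-new factor, the kernel and the image of $n_q$ are the same line, and $\phi$ acts on this line by $U_q$.

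Thus $\rho(\phi)-U_q$ has determinant zero, and it is non-zero modulo $\fm$. Its kernel is therefore a free direct summand of rank one. This summand contains the image of $n_q$ and is killed by $n_q$.
\end{proof}
The ideal $(x_q)$ is generated by the entries of $n_q$. Put $x_D=\prod_{q\mid D}x_q$. Then
\begin{equation}\label{E:xD}
x_D\in I_D,\qquad x_D\T\simeq\T_D,\qquad x_D(f)\sim\prod_{q\mid D}c_q(f).
\end{equation}

\subsection{Vanishing cycles}
We recall the description of $n_q$ given by the Picard-Lefschetz formula. See \cite{Ri1} and \cite{Bu} for constant coefficients, and \cite{Ra} for higher weight. The terms $H^0$ and $H^2$ of the components of the special fibre disappear after localization at $\fm$. Let $q\mid N/D$. All maps below are $\T$-linear.
\begin{itemize}
\item[(V1)] Let $D$ be indefinite, so that the curve has Deligne-Rapoport reduction at $q$. Then $n_q$ on $H_D$ is the composite of a surjection $H_D\to H_{Dq}$ and an injection $H_{Dq}\to H_D$ with saturated image.
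\item[(V2)] Let $D$ be definite, so that the curve of discriminant $Dq$ has \v Cerednik-Drinfeld reduction at $q$. Let $Y$ be the saturated $q$-new submodule of $H_D$, and let $Y^*$ be its torsion-free $q$-new quotient. There is an exact sequence
\[0\to Y^*\to H_{Dq}\to Y\to0,\]
and $n_q$ on $H_{Dq}$ is the composite $H_{Dq}\to Y\subset H_D\to Y^*\to H_{Dq}$. The group $G_q$ acts on $Y$ by an unramified $\T_{Dq}^\times$-valued character.
\end{itemize}
\begin{prop}\label{P:free}
If $D$ satisfies Hypothesis \ref{H:A}, then $H_D$ is free over $\T_D$ and $I_D=x_D\T$.
\end{prop}
\begin{proof}
The second assertion says that $x_D\T$ is saturated. Both assertions hold for $D=1$, and we pass from $D$ to $Dq$. Since $x_D\T\simeq\T_D$, it suffices to show that $H_{Dq}$ is free and that $x_q\T_D$ is saturated in $\T_D$.

Suppose that $D$ is indefinite. Then $H_D\simeq\rho\otimes\T_D$, so $n_qH_D$ is $x_q\T_D$ times the first basis vector. By (V1), $x_q\T_D$ is saturated and $H_{Dq}\simeq x_q\T_D\simeq\T_{Dq}$.

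Suppose that $D$ is definite. Identify $H_D$ with $\T_D$. Then $Y^*=\T_{Dq}$, and $Y$ is the saturated ideal of $\T_D$ supported on the $q$-new factor. By \cite{BLR}, we have $H_{Dq}/\fm\simeq\bar\rho^{\oplus m}$ for some $m$. The group $G_q$ acts on the quotient $Y/\fm Y$ by a character. As $\bar\rho|_{G_q}$ is not scalar, it follows that $\dim Y/\fm Y\le m$. Now (V2) gives $2m\le1+m$. So $H_{Dq}$ has two generators, and it is free by a comparison of ranks.

Hence $H_{Dq}\simeq\rho\otimes\T_{Dq}$. The submodule $Y^*$ is the saturation of $n_qH_{Dq}$, so $n_qH_{Dq}=x_qY^*$. By (V2), the image of $Y$ in $\T_{Dq}$ is therefore $x_q\T_{Dq}$. The map $Y\to\T_{Dq}$ is injective and $x_q\in Y$. Thus $Y=x_q\T_D$, and this ideal is saturated.
\end{proof}

\section{$p$-adic modular forms on Shimura curves}\label{S:padic}
From now until \S\ref{S:proof}, $D$ is indefinite.

\subsection{Depletion and twisting}
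We use the standard theory of $p$-adic modular forms and their Serre-Tate expansions \cite{Br,Mo,Mag}. A classical form $F$ of any level at $p$ restricts to a function on the Igusa tower over the ordinary locus, where the level structure is the canonical one. Let $\|F\|$ be the supremum norm of this function. For $D=1$ it is the supremum norm of the $\q$-expansion. Our normalization of $f_D$ means that $\|f_D\|=1$.

Let $V$ be the Frobenius operator, $\theta$ the Katz operator, and $\delta^r$ the $r$-th Shimura-Maass derivative, where $\delta_w=\frac1{2\pi i}(\partial_z+\frac w{2iy})$. For a character $\psi$ of conductor $p$, with Gauss sum $g(\psi)$, put
\[F^{[p]}=(1-VU_p)F,\qquad F\otimes\psi=g(\psi^{-1})^{-1}\sum_{a\in(\Z/p)^\times}\psi^{-1}(a)\,F|\sm1{a/p}01.\]
View a Serre-Tate expansion as a measure on $\Z_p$, with variable $s$. Then depletion restricts the measure to $\Z_p^\times$, and $\theta$ multiplies it by $s$. Twisting multiplies it by $\psi(s)$, up to a root of unity. In particular $\|F\otimes\psi\|=\|F^{[p]}\|$. Define
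\[F^\flat=F^{[p]}\ \text{ in case (I)},\qquad F^\flat=F\otimes\omega^{-j}\ \text{ in case (II)}.\]
In both cases $F^\flat$ has level $\Gamma_0(Mp^2)$ and trivial character, and $U_pF^\flat=0$. If $\|F\|\le1$, then
\begin{equation}\label{E:flat}
\theta^rF^\flat\equiv\zeta F^{[p]}
\end{equation}
modulo the maximal ideal. Here $\zeta$ is a root of unity, and $\zeta=1$ if $D=1$.

\begin{lm}\label{L:dep}
Let $F$ be a Hecke eigenform with irreducible residual representation, either of weight $k$ on $X_D$ or of weight two on $X_D^1$. Then $\|F^{[p]}\|=\|F\|$.
\end{lm}
\begin{proof}
Let $\|F\|=1$ and suppose that $F^{[p]}\equiv0$. Since $F^{[p]}\equiv F-a_pVF$, we get $F\equiv a_p^nV^nF$ for all $n$. So the reduction of $F$ is a function on the Igusa curve which is a $p^n$-th power for all $n$. It is then locally constant, and its Hecke eigenvalues are Eisenstein. This is a contradiction.
\end{proof}

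\begin{lm}\label{L:ratio}
Let $F$ be $f$ or a normalized $D$-new eigenform in $S'$, and let $F_D$ be a transfer of $F$. The generalized Hecke eigenspaces containing $F$, $F_D$, $F^\flat$ and $F_D^\flat$ are lines, and
\[\frac{[F^\flat,F^\flat]}{[F_D^\flat,F_D^\flat]}\sim\frac{[F,F]}{[F_D,F_D]}.\]
\end{lm}
\begin{proof}
In case (I), $f$ is new, and $0$ is a simple eigenvalue of $U_p$ on its old space of level $p^2$. In case (II), $F$ and $F^\flat$ are new at $p$. Moreover, $U_q$ is semisimple for $q\mid N$, because Hecke polynomials have distinct roots in weight two \cite{CE}. This proves the first assertion, and it shows that all four pairings are non-zero.

On each curve, $[\ ,\ ]$ is the covolume times the invariant bilinear form of the automorphic representation, applied after $W$ in the second variable. This bilinear form is a product of local ones. The forms $F^\flat$ and $F_D^\flat$ arise from $F$ and $F_D$ by the same local operator at $p$, followed in case (II) by the same twist. So the two pairings are multiplied by the same local factor, up to a root of unity.
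\end{proof}

\subsection{The bound in weight two}
\begin{prop}\label{P:two}
Suppose that $D$ satisfies Hypothesis \ref{H:A}. Let $g\in S'$ be a normalized $D$-new eigenform, and let $g_D$ be its transfer to $X_D^1$ with $\|g_D\|=1$. Then
\[v\big([g,g]/[g_D,g_D]\big)\le v(x'_D(g)).\]
\end{prop}
\begin{proof}
By Prop.~\ref{P:free}, we may identify $H'_D$ with $H'_1\otimes\T'_D$ as a Hecke and Galois module. Multiplication by $x'_D$ then defines an injection $\Psi:H'_D\to H'_1$ with saturated image. So $(a,b)\mapsto(x'_Da,b)_1$ is a perfect alternating $\T'_D$-bilinear pairing on $H'_D$. Any two such pairings on a free module of rank two differ by a unit. Hence
\[(\Psi a,\Psi b)_1=(ux'_Da,b)_D\quad\text{for some }u\in(\T'_D)^\times.\]

Extend $\Psi$ by zero to a Galois equivariant map $H^1(X_D^1,\cO)\to H^1(X_1^1,\cO)$. By Faltings' theorem \cite{Fa}, it is an $\cO$-linear combination of maps induced by homomorphisms of Jacobians over $\Q$. In particular, it acts on holomorphic differentials and commutes with complex conjugation $F_\infty$. Write $\Psi g_D=\lambda g$. Up to a universal constant, $[F,F']$ is the twisted cup product of the class of $F$ with $F_\infty$ applied to the class of $F'$. Therefore
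\[\lambda^2[g,g]\sim x'_D(g)\,[g_D,g_D].\]

It remains to show that $|\lambda|\le1$. The map $\Psi$ preserves the lattices of N\'eron differentials over $\cO$. Each of our two curves has a semistable model whose special fibre consists of two Igusa curves, exchanged by $W_p$ \cite{Gr,Bu}. The N\'eron differentials are the sections of the dualizing sheaf. So the norm defined by the N\'eron lattice is $\max(\|F\|,\|F|W_p\|)$.

Let $F$ be $g$ or $g_D$. As $\e\ne1$, the form $F$ is new at $p$, and $F|W_p$ is again an eigenform. In the Kirillov model at $p$, both $(F|W_p)^{[p]}$ and $F\otimes\e^{-1}$ are multiples of the same character of $\Z_p^\times$. Hence
\[(F|W_p)^{[p]}=\kappa\cdot F\otimes\e^{-1},\]
where $|\kappa|$ depends only on the local representation at $p$. By Lemma \ref{L:dep}, $\|F|W_p\|=|\kappa|\,\|F\|$. So $g$ and $g_D$ have the same N\'eron norm $\max(1,|\kappa|)$, and $|\lambda|\le1$.
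\end{proof}

\section{Petersson products with CM theta series}\label{S:CM}
\subsection{The choice of CM field}\label{SS:K}
Let $\ell>3$ be a prime with $\ell\equiv3\pmod4$ and $\ell\not\equiv1\pmod p$. We require that in $K=\Q(\sqrt{-\ell})\subset\C$ the primes dividing $D$ are inert and the primes dividing $Mp$ split. There are infinitely many such $\ell$, by Dirichlet's theorem. Let $\chi$ be the quadratic character of $K$, and let $\fp\mid p$ be the prime of $K$ given by $v$.

Let $\Omega$ be the complex period of a $p$-adically primitive differential on an elliptic curve with CM by $\cO_K$, taken with respect to a lattice prime to $p$. Put $\Omega_0=(\Omega/2\pi i)^k$. For an ideal $\fa$ prime to $p$, put
\[\vt_\fa=\sum_{\alpha\in\fa}\alpha^k\q^{\N\alpha/\N\fa}\in S_{k+1}(\Gamma_0(\ell),\chi).\]
Let $\cW$ be the $\Zb$-span of the $\vt_\fa$. It is stable under $c$ and, by Poisson summation, under $W_\ell$.

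\begin{prop}\label{P:CM}
If $\varphi\in S_{k+1}(\Gamma_0(\ell),\chi)$ has coefficients in $\Zb$ and $\vt\in\cW$, then $\pair\varphi{\vt^c}\in\Omega_0^2\,\Zb$.
\end{prop}
\begin{proof}
\emph{Step 1. Every form in $\C\cW$ with integral coefficients lies in $\cW$.}
Fix a Hecke character $\psi_0$ of conductor one with $\psi_0((\alpha))=\alpha^k$. The forms in $\C\cW$ are the sums $\sum_{\mathfrak b}\Phi(\mathfrak b)\psi_0(\mathfrak b)\q^{\N\mathfrak b}$, where $\Phi$ is a function on the class group. Such a form lies in $\cW$ if $\Phi$ is integral.

Let $C$ be an ideal class. Since $0<k<p-1$, there are split primes $\mathfrak q_1$ and $\mathfrak q_2=\alpha\mathfrak q_1$ in $C$, prime to $p$, with $\alpha^k\not\equiv\bar\alpha^k\pmod\fp$. The coefficients at $\N\mathfrak q_1$ and $\N\mathfrak q_2$ are two linear forms in $\Phi(C)$ and $\Phi(C^{-1})$ with unit determinant. So $\Phi(C)$ is integral if these coefficients are.

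\emph{Step 2. For $\vt\in\cW$, the cohomology class $\omega_\vt$ of $\vt(\tau)(X-\tau Y)^{k-1}d\tau$ is $\Omega_0$ times an integral class.}
By Manin's continued fraction argument, it suffices to consider the periods
\[\int_0^{i\infty}(\vt_\fa|\gamma)\,\tau^{s-1}d\tau\qquad(\gamma\in\mathrm{SL}_2(\Z),\ 1\le s\le k).\]
Replacing $\gamma$ by $\gamma\sm0{-1}10$ exchanges $s$ and $k+1-s$, so we may assume that $s>k/2$. The form $\vt_\fa|\gamma$ is a $\Zb$-combination of theta series of the cosets of $\fa$ in $\fa/\sqrt{-\ell}$. Hence the period is a $\Zb$-combination of the numbers
\[\Gamma(s)(2\pi)^{-s}\sum_{\alpha\in\alpha_0+\fa}\alpha^k\,\N\alpha^{-s}.\]
Up to a unit, such a number is the value at a CM point of $\delta^{k-s}$ applied to an Eisenstein series of level $\ell$ and weight $2s-k$. This Eisenstein series is $p$-integral, as $2\le2s-k<p-1$. Since $p$ splits in $K$, the value lies in $\Omega_0\Zb$ by the theorem of Damerell and Katz \cite{Ka}.

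\emph{Step 3.} The space $\C\cW$ is spanned by the newforms attached to the unramified twists $\psi$ of $\psi_0$. Their residual representations are irreducible, because $\psi$ and its conjugate differ by $\omega^{\pm k}\ne1$ on inertia at $\fp$. Let $A$ be the Hecke algebra of $S_{k+1}(\Gamma_0(\ell),\chi)$ over $\Zb$, localized at the maximal ideal of one of these newforms. We work in this localization.

We have $k+1<p$ and $p\nmid\ell(\ell-1)$. So by \cite[Thm.~2.1]{FJ}, the ring $A$ is Gorenstein, and the module of forms and the two $F_\infty$-eigenspaces of cohomology are free of rank one over $A$. Let $\varphi_0$ and $\gamma^\pm$ be generators, and write
\[\omega_{\varphi_0}^\pm=u^\pm\gamma^\pm,\qquad u^\pm\in A[1/p].\]
Let $J\subset A$ be the saturated ideal supported on the newforms in $\C\cW$. By Step 1, $\cW=J\varphi_0$. By Step 2, $u^\pm J\subset\Omega_0A$, and so $u^\pm J\subset\Omega_0J$. Hence a product of any two of the $u^\pm$ maps $J$ into $\Omega_0^2J$.

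Write $\varphi=t'\varphi_0$ and $\vt=t\varphi_0$ with $t'\in A$ and $t\in J$. Up to a unit, $[\varphi,\vt]$ is the twisted cup product of $\omega_\varphi$ and $F_\infty\omega_\vt$. This pairing is integral and $A$-bilinear. So $[\varphi,\vt]$ is a sum of terms $\pm(t'tu^\pm u^\pm\gamma^\pm,\gamma^\pm)\in\Omega_0^2\Zb$. The proposition follows, since $\cW|W_\ell=\cW$.
\end{proof}

\subsection{An integral functional}
Choose a prime of $K$ above each $q\mid M$, and let $\mathfrak M$ be their product. Put
\[\vt_0=\sum_{\beta\in\cO_K}\q^{\N\beta},\qquad\vt_1=\sum_{\alpha\in\cO_K,\ (\alpha,\mathfrak M\fp)=1}\alpha^k\q^{\N\alpha}.\]
For a nearly holomorphic cusp form $\varphi$ of weight $k+1$, level $Np^2\ell$ and character $\chi$, define
\[\cL(\varphi)=p^{k-1}\Omega_0^{-2}\,\pair\varphi{(\vt_1|W_{Np^2})^c}.\]
Let $\eo=\lim U_p^{n!}$ be the ordinary projector.

\begin{prop}\label{P:L}
If $\varphi$ is holomorphic with coefficients in $\Zb$, then $\cL(\varphi)\in\Zb$. Moreover, for $h\in S_w(\Gamma_0(Np^2))$ the form $\eo(\vt_0\,\theta^rh)$ is classical, and
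\[\cL(\vt_0\,\delta^rh)=\cL(\eo(\vt_0\,\theta^rh)).\]
\end{prop}
\begin{proof}
The form $\vt_1$ is the ordinary $p$-stabilization of
\[\vt_2=\sum_{\mathfrak d\mid\mathfrak M}\mu(\mathfrak d)\,\vt_{\mathfrak d}(\N\mathfrak d\cdot\tau).\]
The operator $U_p$ is self-adjoint for the pairing defining $\cL$. So $\cL=\cL\circ\eo$ on holomorphic forms.

Write $\vt_0\delta^rh=\sum_{s\le r}\delta^s\varphi_s$ with $\varphi_s$ holomorphic, which is possible as $k+1>2r$. Then $\vt_0\theta^rh=\sum_s\theta^s\varphi_s$. The terms with $s>0$ are killed by $\cL$ in the first sum and by $\eo$ in the second. This proves the second assertion, which is a standard argument of Hida \cite{Hi}.

For the first assertion we may assume that $\varphi$ is ordinary. As $k+1>2$, it is then the stabilization of a form of level $N\ell$. The latter form is $\sum_{n\ge0}V^n(p^kU_p^{-1})^n\varphi$, so it is integral.

Let $\varphi_1$ and $\vt$ have level $N\ell$ and the same $T_p$-eigenvalue $a+b$, where $ab=p^k$ and $a$ is a unit. Denote their stabilizations by a superscript $a$. Then
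\begin{equation}\label{E:stab}
\pair{\varphi_1^a}{(\vt^a|W_{Np^2})^c}_{Np^2\ell}=\pm p^{1-k}a^2\Big(1-\frac ba\Big)\Big(1-\frac b{pa}\Big)\pair{\varphi_1}{(\vt|W_N)^c}_{N\ell}.
\end{equation}
Indeed, at level $p$ the operator $W_p$ exchanges $\vt$ and $\vt|\diag(p,1)$. Relative to the pairing at level prime to $p$, the four resulting pairings are $p+1$ (twice) and $p^{(1-k)/2}(a+b)$ (twice). Expanding gives the factor $p^{(1-k)/2}a(1-b/a)(1-b/(pa))$. Passing from level $p$ to level $p^2$ contributes a further $p^{(1-k)/2}a$.

It follows that
\[\cL(\varphi)=\pm\Omega_0^{-2}\pair{\varphi_2}{(\vt_2|W_N)^c}_{N\ell},\]
where $\varphi_2$ is the integral form whose stabilization is $U_p^2(1-p^kU_p^{-2})(1-p^{k-1}U_p^{-2})\varphi$. The form $\vt_2|W_N$ is a $\Zb$-combination of forms $\vt_{\mathfrak d}(d\tau)$ with $d\mid N$. The adjoint of $\vt\mapsto\vt(d\tau)$ is a trace map from level $N\ell$ to level $\ell$. It preserves $p$-integrality by the $\q$-expansion principle. We conclude by Prop.~\ref{P:CM}.
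\end{proof}

\section{An explicit formula for CM values}\label{S:formula}
In this section $D>1$.

\subsection{The CM point}
Let $B=K\oplus K\xi$, where $\xi^2=Np^2$ and $\xi\alpha=\bar\alpha\xi$. The conditions on $\ell$ and the product formula show that $B\simeq B_D$. The order $R_0=\cO_K\oplus\cO_K\xi$ is an Eichler order of level $Mp^2\ell$. It lies in two Eichler orders $R$ and $R'$ of level $Mp^2$, which are exchanged by $\alpha+\beta\xi\mapsto\alpha-\beta\xi$. The splitting
\begin{equation}\label{E:split}
B\otimes K\simeq M_2(K),\qquad\alpha\mapsto\diag(\bar\alpha,\alpha),\quad\xi\mapsto\sm01{Np^2}0
\end{equation}
puts $R$ in standard form at the primes dividing $\mathfrak M\fp$.

For $\gamma=\sm**cd$, write $J(\gamma,z)=cz+d$. Embed $B$ in $M_2(\R)$ so that $K$ fixes $i$, $J(\alpha,i)=\alpha$, and $\xi=p\sqrt N\diag(-1,1)$. Let $\Gamma$ be the group of units of norm one in $R$. Oriented Eichler orders of the same level are conjugate and contain units of norm $-1$. So $\Gamma\backslash\mathfrak H$ is the curve of level $\Gamma_0(Mp^2)$ from \S\ref{SS:forms}. Let $P_\ell$ be its point defined by $i$.

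The element $\xi$ has negative norm and is an Atkin-Lehner element at all primes dividing $Np$. Hence for a form $h$ on $\Gamma$ we have
\begin{equation}\label{E:star}
h^*(z)=\pm\ol{h(-\bar z)},\qquad\ol{\delta^rh^*(i)}=\pm\delta^rh(i).
\end{equation}

\begin{lm}\label{L:value}
The point $P_\ell$ has ordinary reduction and canonical level structure at $p$. For a form $h$ of weight $w$ on $\Gamma$, we have
\[p^{k/2}\Omega_0^{-1}\delta^rh(i)\sim(\theta^rh)(P_\ell).\]
\end{lm}
The right side is defined up to a unit, which depends on a lift of $P_\ell$ to the Igusa tower.
\begin{proof}
The reduction is ordinary because $p$ splits in $K$. An element $\alpha\in\cO_K$ acts on the level subgroup through its lower right entry in \eqref{E:split}. It acts on the Lie algebra by $J(\alpha,i)$. Both are equal to $\alpha$, so the subgroup is canonical.

Let $t$ be the coordinate on $\mathbf P^1$ given by \eqref{E:split}. The point $z=i$ corresponds to $t=0$. This coordinate comes from a $\fp$-integral basis of homology. So, as for elliptic curves, the Kodaira-Spencer map sends the square of the corresponding differential to a unit multiple of $2\pi i\,dt$. The abelian surface at $P_\ell$ is isogenous, with degree prime to $p$, to the square of a CM elliptic curve.

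The operators $\delta$ and $\theta$ agree at ordinary CM points \cite{Ka,Br,Mo}. So $(\theta^rh)(P_\ell)$ is a unit times $\Omega_0^{-1}\delta^rh(i)\,(dz/dt)^{k/2}$. The vector field defined by $\xi$ is $\partial/\partial t$ at $t=0$, and it is $-2ip\sqrt N\,\partial/\partial z$ at $z=i$. Thus $dz/dt\sim p$.
\end{proof}

\subsection{The theta kernel}
For $\gamma\in M_2(\R)$ and $z_1,z_2\in\mathfrak H$, put
\[A(\gamma;z_1,z_2)=\frac{J(\gamma,z_1)(\gamma z_1-\bar z_2)}{2i\sqrt{y_1y_2}},\qquad A'(\gamma;z_1,z_2)=\frac{J(\gamma,z_1)(\gamma z_1-z_2)}{2i\sqrt{y_1y_2}}.\]
These are linear in $\gamma$, and $A\bar A-A'\bar A'=\det\gamma$. Let $\Delta$ be the set of $\gamma\in R$ whose lower right entry is a unit at the primes dividing $\mathfrak M\fp$. Define Shimizu's kernel
\[\Theta(\tau;z_1,z_2)=\operatorname{Im}\tau\sum_{\gamma\in\Delta}A^k\,e^{2\pi i(A\bar A\,\tau-A'\bar A'\,\bar\tau)}.\]
We use the following standard properties, which come from the Weil representation \cite{Sh}. The function $\Theta$ has weight $k$ on $\Gamma_0(Np^2)$ in $\tau$. It has unitary weights $-k$ and $k$ for $\Gamma$ in $z_1$ and $z_2$. The Casimir operators in $\tau$ and in $z_1$ have the same effect on it. Since $B$ is a division algebra, $\Theta$ decays rapidly at every cusp.

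\begin{prop}\label{P:formula}
Let $h\in S_w(\Gamma_0(Np^2))$. If $h$ is old at some $q\mid D$, then $\cL(\vt_0\delta^rh)=0$. If $h=F^\flat$ and $h_D=F_D^\flat$, with $F$ as in Lemma \ref{L:ratio}, then
\[\cL(\vt_0\,\delta^rh)\sim\frac{[F,F]}{[F_D,F_D]}\cdot(\theta^rh_D)(P_\ell)^2.\]
\end{prop}
\begin{proof}
We compute $\pair{\Theta(\,\cdot\,;i,i)}{\delta^rh^*}$ in two ways.

\emph{The spectral side.} For a smooth form $\phi$ of weight $k$ on $\Gamma$, put $\tilde\phi=y^{k/2}\phi$ and
\[L(\phi)(\tau)=\int_{\Gamma\backslash\mathfrak H}\Theta(\tau;z_1,z_2)\,\tilde\phi(z_1)\,d\mu(z_1).\]
If $\phi$ is a Casimir eigenfunction, then $L(\phi)$ is a cusp form with the same eigenvalue. On either curve, the cusp forms of weight $k$ with the eigenvalue of the discrete series of weight $w$ are exactly the images under $\delta^r$ of the holomorphic cusp forms of weight $w$. So $\pair{\delta^rh^*}{L(\phi)}=0$ for all other eigenvalues. Moreover, if $\phi=\delta^r\phi_0$ with $\phi_0$ holomorphic, then $L(\phi)=\delta^rE$ for a holomorphic cusp form $E$.

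To find $E$, write $y=\operatorname{Im}\tau$ and unfold the terms of norm $n>0$. The $n$-th Fourier coefficient of $L(\phi)$ is
\[2yn^{k/2}\sum_{\gamma}\int_{\mathfrak H}A(1;z,z_2)^k\,e^{-2\pi ny(2s-1)}\,\widetilde{\phi|\gamma^{-1}}(z)\,d\mu(z).\]
Here $\gamma$ runs over the elements of norm $n$ in $\Delta/\Gamma$, and $s=A\bar A(1;z,z_2)$. We have $s=\cosh^2(\mathrm{dist}(z,z_2)/2)$, so $d\mu$ pushes forward to $4\pi\,ds$ on $[1,\infty)$. As $y\to\infty$, the integral concentrates at $z=z_2$ and equals
\[(ny)^{-1}e^{-2\pi ny}\big(\widetilde{\phi|\gamma^{-1}}(z_2)+o(1)\big).\]
The adjugates of the $\gamma$ are the usual representatives for $T_n$. Also $\delta^r\q^n=n^r\q^n(1+o(1))$ and $k/2=w/2+r$. Therefore
\[E=E(\phi_0)=2\sum_{n\ge1}\widetilde{\delta^rT_n\phi_0}(z_2)\,\q^n.\]

The operator $\delta^r$ multiplies Petersson products by the same constant on the two curves. Expanding in $z_1$ over an orthonormal basis $\{\phi_0\}$ of holomorphic forms, we obtain
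\[\pair{\delta^rh^*}{\Theta(\,\cdot\,;z_1,z_2)}=\sum_{\phi_0}\widetilde{\delta^r\phi_0}(z_1)\,\pair{h^*}{E(\phi_0)}.\]
Each $E(\phi_0)$ is $D$-new. So this sum vanishes if $h$ is old at some $q\mid D$.

Now let $h=F^\flat$. The map $E$ commutes with all $T_n$, and $E(h_D)=2\,\widetilde{\delta^rh_D}(z_2)\,h$. The forms $h^*$ and $h_D^*$ are orthogonal to all generalized eigenspaces other than the lines spanned by $h$ and $h_D$. The component of $\phi_0$ along $h_D$ has coefficient $\pair{\phi_0}{h_D^*}/[h_D,h_D]$. Summing over $\phi_0$, conjugating, and using \eqref{E:star}, we get
\begin{equation}\label{E:spec}
\pair{\Theta(\,\cdot\,;i,i)}{\delta^rh^*}=\pm2\,\frac{[h,h]}{[h_D,h_D]}\,\big(\delta^rh_D(i)\big)^2.
\end{equation}

\emph{The geometric side.} At $z_1=z_2=i$ and $\gamma=\alpha+\beta\xi$, we have $A=\alpha$ and $A'\bar A'=Np^2\,\N\beta$. So the part of the sum over $\Delta\cap R_0$ is
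\[\Theta_0(\tau)=\operatorname{Im}\tau\cdot\vt_1(\tau)\,\ol{\vt_0(Np^2\tau)},\]
which has level $Np^2\ell$.

The trace of $\Theta_0$ to level $Np^2$ is the sum of the kernels for $R$ and $R'$. To see this, note that the discriminant form of $R_0$ at $\ell$ is a hyperbolic plane. Its Weil representation is the linear action of $\mathrm{SL}_2(\mathbf F_\ell)$ on functions on $\mathbf F_\ell^2$. In this model, $R_0$ gives the characteristic function of a line, while $R$ and $R'$ give $1$ and $\ell\cdot\mathbf 1_{\{0\}}$. The characteristic functions of the $\ell+1$ lines add up to $1+\ell\cdot\mathbf 1_{\{0\}}$, as required.

The kernels for $R$ and $R'$ agree at $(i,i)$, by the substitution $\beta\mapsto-\beta$. Moreover $\vt_0(Np^2\tau)=\pm(p\sqrt N)^{-1}\vt_0|W_{Np^2}$. Thus
\begin{align*}
2\pair{\Theta(\,\cdot\,;i,i)}{\delta^rh^*}&=\pair{\vt_1}{\vt_0(Np^2\tau)\,\delta^rh^*}_{Np^2\ell}\\
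&=\pm(p\sqrt N)^{-1}\pair{\vt_0\,\delta^rh}{(\vt_1|W_{Np^2})^c}\ \sim\ p^{-k}\Omega_0^2\,\cL(\vt_0\,\delta^rh).
\end{align*}
The proposition follows from this, \eqref{E:spec}, and Lemmas \ref{L:ratio} and \ref{L:value}.
\end{proof}

\section{The comparison of Petersson norms}\label{S:proof}
\subsection{Proof of Theorem \ref{T:A}}
We may assume that $D>1$. By Prop.~\ref{P:free}, the ideal $x_D\T=I_D$ is saturated, and it is non-zero because $f$ is new. Hence
\begin{equation}\label{E:nonzero}
x_D\not\equiv0\pmod{\varpi\T}.
\end{equation}
The representations $\mathrm{red}\circ\rho'$ and $\rho\bmod\varpi$ have the same trace, so they are isomorphic. Therefore $\mathrm{red}(x'_D)$ is a unit times $x_D\bmod\varpi$. In particular $x'_D\ne0$, and there is a normalized $D$-new eigenform $g\in S'$. Let $g_D$ be its transfer with $\|g_D\|=1$.

By Lemma \ref{L:dep}, the reductions of $f_D^{[p]}$ and $g_D^{[p]}$ are non-zero functions on the Igusa curve. They are eigenfunctions of its covering group. So their zeros lie over finitely many points of the irreducible curve $X_D\otimes\bar{\mathbf F}_p$. The reductions of the points $P_\ell$ are distinct as $\ell$ varies, since an ordinary point determines its field of endomorphisms. Choose $\ell$ as in \S\ref{SS:K} so that the reduction of $P_\ell$ avoids these zeros. By \eqref{E:flat},
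\begin{equation}\label{E:unit}
f_D^\flat(P_\ell)\sim1,\qquad(\theta^jg_D^\flat)(P_\ell)\sim1.
\end{equation}

Define
\[G(F)=\cL(\vt_0F^\flat)\quad(F\in S),\qquad G'(F')=\cL(\vt_0\,\delta^jF'^\flat)\quad(F'\in S').\]
By Prop.~\ref{P:L} these functionals are integral. After enlarging $\cO$, they are elements $G\in\T$ and $G'\in\T'$. If $F\equiv F'\pmod\varpi$, then $F^\flat\equiv\theta^jF'^\flat\pmod\varpi$ by \eqref{E:flat}. So $G(F)\equiv G'(F')\pmod\varpi$, again by Prop.~\ref{P:L}. In other words,
\begin{equation}\label{E:cong}
\mathrm{red}(G')=G\bmod\varpi.
\end{equation}

By Prop.~\ref{P:formula}, both functionals vanish on the forms that are old at some $q\mid D$. These forms make up a Hecke-stable space, so $G\in I_D$ and $G'\in I'_D$. By Prop.~\ref{P:free}, we can write
\[G=u\,x_D,\qquad G'=u'x'_D\qquad(u\in\T,\ u'\in\T').\]
Furthermore, Prop.~\ref{P:formula} and \eqref{E:unit} give
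\[G(f)\sim Q_1/Q_D,\qquad G'(g)\sim[g,g]/[g_D,g_D].\]

Prop.~\ref{P:two} now shows that $v(u'(g))\le0$. As $\T'$ is local, $u'$ is a unit. By \eqref{E:cong}, we have $ux_D\equiv u_1x_D\pmod{\varpi\T}$ for a unit $u_1$. If $u$ were in $\fm$, then $u-u_1$ would be a unit, contradicting \eqref{E:nonzero}. So $u$ is a unit. By \eqref{E:xD}, we conclude that
\[Q_1/Q_D\sim G(f)\sim x_D(f)\sim\prod_{q\mid D}c_q(f).\tag*{\qed}\]

\subsection{Proof of Theorem \ref{T:B}}
For indefinite $D$ this is Theorem \ref{T:A}. Let $D$ be definite, and let $\wp$ be the kernel of $t\mapsto t(f)$. Let $a$ generate the $\cO$-module $\Ann_{\T_D}(\wp)$, which has rank one.

By Prop.~\ref{P:free}, $H_D$ is free of rank one, say with generator $\gamma$. We may take $f_D=a\gamma$. Since the pairing is perfect, the primitive eigenvector $f_D$ pairs to a unit with the generator $\gamma$ of $H_D/\wp H_D$. Hence
\[Q_D\sim(a\gamma,a\gamma)_D=a(f)\,(f_D,\gamma)_D\sim a(f).\]
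On the other hand, $\Ann_\T(\wp)$ is contained in $I_D=x_D\T\simeq\T_D$. So it is generated by $x_Da$, and $\eta_f\sim x_D(f)\,a(f)$. Therefore
\[Q_D\sim\eta_f\prod_{q\mid D}c_q(f)^{-1}=Q_1\prod_{v\in\Sigma_D}c_v(f)^{-1}.\tag*{\qed}\]

\section{An Eisenstein prime}\label{S:eis}
We prove Theorem \ref{T:C}. Let $N=66$, $k=2$ and $p=5$. For definite $D$, the form $f_D$ is a primitive integer-valued function on the class set. We use Eichler's formulas for the mass and for the numbers of optimal embeddings of $\Z[i]$ and $\Z[\zeta_3]$.

First let $D=66$. The mass is $5/3$, and each of the two quadratic orders has $4$ classes of optimal embeddings. So there are four ideal classes, with weights $w_x=2,2,3,3$. In particular, there are three newforms of level $66$. The two quadratic orders have class number one, so the Atkin-Lehner group permutes the embeddings of each transitively. It therefore has two orbits on the class set. The invariant functions orthogonal to the constants form a line, spanned by
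\[(2,2,-3,-3).\]
This vector is $f_{66}$ for a newform $f$, which is the only newform of level $66$ with $a_2=a_3=a_{11}=1$. We find that
\[Q_{66}=2\cdot\tfrac42+2\cdot\tfrac93=10.\]
Note that $f_{66}$ is constant modulo $5$, so $5$ is an Eisenstein prime for $f$.

Next let $D=2$, with Eichler level $33$. The mass is $4$, and neither quadratic order embeds. So there are four classes, all of weight $1$. The functions on them are spanned by the constants and the transfers of the three newforms of level $66$. The Atkin-Lehner operators at $2,3,11$ act on $f_2$ by $1,-1,-1$. This character does not occur for the constants or for the other two newforms. Thus $f_2$ spans a one-dimensional isotypic component of a permutation representation of $(\Z/2)^3$. It follows that $f_2$ is supported on a single orbit, where its values are $\pm1$. Hence $Q_2\in\{2,4\}$.

The conjectured factorization would give $c_3c_{11}\sim Q_2/Q_{66}$. This number has $5$-adic valuation $-1$, so $c_3$ and $c_{11}$ cannot both be $5$-integral.\qed

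\end{document}
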